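\documentclass[10pt,a4paper]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\e}{\mathcal E}
\newcommand{\F}{\mathcal F}
\newcommand{\X}{\mathcal X}
\DeclareMathOperator*{\esssup}{ess\,sup}
\DeclareMathOperator*{\essinf}{ess\,inf}
\DeclareMathOperator{\diam}{diam}

\begin{document}
\title{A short proof of the boundary Harnack principle on inner uniform domains in fractal-type spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Lierl's scale-invariant boundary Harnack principle for inner uniform domains in geodesic Dirichlet spaces with volume doubling and sub-Gaussian heat kernel bounds. Harnack chains bound a positive harmonic function above and below by powers of the distance to the boundary. One growth lemma and one geometric series turn these bounds first into the Carleson estimate and then into the boundary Harnack inequality. The argument needs no Green functions, capacity estimates, Sobolev inequalities or volume estimates for boundary layers.
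\end{abstract}

\section*{Introduction}

A boundary Harnack principle says that two positive harmonic functions which vanish on the same piece of the boundary of a domain do so at the same rate. It is called \emph{scale-invariant} if it holds on balls centered at boundary points, with constants that do not depend on the center or the radius.

For Lipschitz domains the principle goes back to Kemper \cite{Kem72}, Dahlberg \cite{Dah77}, Ancona \cite{Anc78} and Wu \cite{Wu78}. Aikawa \cite{Aik01} proved it for uniform domains in $\mathbb R^n$, using the box argument of Bass and Burdzy \cite{BB91}. Inner uniform domains were treated in \cite{ALM03,Anc07} in Euclidean space, in \cite{GS11,LS14} in Dirichlet spaces with Gaussian heat kernel bounds, and by Lierl \cite{Lie15} in spaces of fractal type. Barlow and Murugan \cite{BM19} and, for uniform domains, Chen \cite{Che24} later replaced the heat kernel bounds by elliptic hypotheses. These proofs for Dirichlet spaces follow Aikawa. They represent harmonic functions as Green potentials, compare harmonic measure with a Green function through capacitary width and the box argument, and then estimate ratios of Green functions.

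A second line of work uses growth lemmas in place of Green functions; see Safonov \cite{Saf10}, Kim and Safonov \cite{KS14}, and the short proof of De Silva and Savin \cite{DS20}. Building on it, Hara \cite{Har26a} obtained an axiomatic theorem for uniform domains in doubling spaces, with applications to fractals. In \cite{Har26b} he treats $p$-harmonic functions on Euclidean uniform domains by a De Giorgi iteration.

The purpose of this paper is to prove the main theorem of \cite{Lie15} by a simpler iteration. The terms in the statement are defined in Sections \ref{sec:space}--\ref{sec:domain}.

\begin{theorem}[Lierl] \label{thm:main}
Suppose that the metric measure Dirichlet space $(X,d,\mu,\e,\F)$ is complete and geodesic and satisfies \emph{VD} and \emph{w-HKE($\Psi$)}. Let $\Omega\subset X$ be a $(c_u,C_u)$-inner uniform domain, and put
\[ A_0=4C_u+5,\qquad R(\Omega)=\tfrac1{10}\diam_\Omega(\Omega)\in(0,\infty]. \]
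Let $\xi\in\widetilde\Omega\setminus\Omega$ and $0<r<R(\Omega)$. Let $u,v\geq0$ be harmonic on $B_\Omega(\xi,A_0r)$ with weak Dirichlet boundary condition along $\widetilde\Omega\setminus\Omega$. Unless one of them vanishes identically on $B_\Omega(\xi,r)$, both are positive there and
\[ \frac{u(x)}{u(x')}\leq A_1\frac{v(x)}{v(x')},\qquad\forall x,x'\in B_\Omega(\xi,r). \]
The constant $A_1$ depends only on $c_u$, $C_u$ and the constants in \emph{VD}, \emph{w-HKE($\Psi$)} and \eqref{eq:Psi}.
\end{theorem}

We also obtain the local version in \cite{Lie15}, in which $\Omega$ is inner uniform only near $\xi$.

To describe the proof, let $r=1$ and let $\delta$ be the distance to the boundary. After normalization, Harnack chains give $u\leq s^{-\alpha}$ and $v\geq s^\alpha$ on $\{\delta\geq s\}$. Suppose that $u-\lambda v\leq M$ on a ball around $\xi$. Increasing $\lambda$ by $CMs^{-\alpha}$ makes $u-\lambda v$ non-positive outside a boundary layer of width comparable to $s$. The growth lemma then improves $M$ to $\theta M$, with a fixed $\theta<1$, at the cost of $s$ in the radius. Repeat this with $s_j=(1-q)q^j$. The bound $M$ tends to $0$, the radius decreases by $1$ in total, and $\lambda$ increases by a multiple of $\sum_j\theta^js_j^{-\alpha}$, which is finite if $q$ is close to $1$. The same series gives the upper bound on $u$ with which the induction starts.

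The ingredients of this argument are known. The growth lemma is of Landis type, and the upper bound on $u$ is the classical argument for the Carleson estimate (cf.~\cite{CFMS81}), written as in the absorption lemma of \cite{GG82}. A comparison constant that increases by summable amounts on shrinking balls already occurs in the box argument. The simplification lies in the induction just described, which is closest to those of \cite{DS20} and \cite{Har26b}.

In \cite{DS20} the coefficient $\lambda$ is fixed, and two properties of $\lambda v-u$ are passed from scale to scale: it is large away from the boundary, and its negative part is small. This takes a new Harnack chain argument at each scale, and an inner iteration of the growth lemma to make up for the loss along the chains. Here a single inequality is propagated, each step uses the growth lemma once, and any $\theta<1$ suffices. The proof in \cite{Har26b} starts from the same power bounds as ours and also considers $u-\lambda v$ for increasing $\lambda$. It goes through energy estimates, a weighted Sobolev inequality and, like \cite{Har26a}, the decay of the volume of boundary layers. None of these is needed here. On the other hand, those papers cover equations that we do not consider.

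Sections \ref{sec:space} and \ref{sec:hyp} fix the setting and state the results that we quote. These are general facts on Dirichlet forms and the interior estimates of \cite{BGK12}. Everything that concerns the domain is proved below. Section \ref{sec:domain} contains the geometry and the growth lemma, and Section \ref{sec:BHP} contains the iteration.

\section{Dirichlet space and harmonic functions} \label{sec:space}

\subsection{Harmonic functions}

Throughout, $(X,d)$ is a complete, separable, geodesic metric space whose balls $B(x,R)$ are relatively compact, $\mu$ is a Radon measure of full support, and $(\e,\F)$ is a symmetric, strongly local, regular Dirichlet form on $L^2(X,\mu)$. The extended Dirichlet space is denoted by $\F_e$; it satisfies $\F_e\cap L^2(X,\mu)=\F$ \cite[Theorem 1.5.2]{FOT94}. Elements of $\F_e$ are always taken quasi-continuous, and ``q.e.'' means outside a set of zero capacity.

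For an open set $U\subset X$, let $\F^0(U)$ be the closure in $\F$ of the functions with compact support in $U$. By \cite[Theorem 4.4.3]{FOT94},
\[ \F^0(U)=\{f\in\F: f=0\text{ q.e.~on }X\setminus U\}. \]

\begin{definition}
A function $h$ on $U$ is \emph{harmonic} if it agrees a.e.~with an element of $\F$ on each relatively compact open subset of $U$, and $\e(h,\phi)=0$ for every $\phi\in\F$ with compact support in $U$.
\end{definition}

Thus $f\in\F$ is harmonic on $U$ exactly when $\e(f,\phi)=0$ for all $\phi\in\F^0(U)$.

\subsection{The diffusion}

Let $(\X_t,\mathbb P_x)$ be the diffusion associated with $(\e,\F)$. For open $U\subset X$, set
\[ \tau_U=\inf\{t>0:\X_t\in X\setminus U\},\qquad H_Uf(x)=\mathbb E_x[f(\X_{\tau_U});\,\tau_U<\infty]. \]
We use three standard facts from \cite[Chapter 4]{FOT94}; see in particular Theorems 4.2.1, 4.4.2 and 4.6.5 there.
\begin{itemize}
\item[(D1)] A set of zero capacity is $\mathbb P_x$-a.s.~never visited, for q.e.~$x$.
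\item[(D2)] The diffusion killed at $\tau_U$ is associated with $(\e,\F^0(U))$. We write $p^D_U$ for the heat kernel of this form, and $p=p^D_X$.
\item[(D3)] For $f\in\F$, the function $H_Uf$ is a quasi-continuous element of $\F_e$. It equals $f$ q.e.~on $X\setminus U$, and $\e(H_Uf,\phi)=0$ for all $\phi\in\F^0(U)$.
\end{itemize}

\section{Hypotheses on the underlying space} \label{sec:hyp}

Write $V(x,R)=\mu(B(x,R))$. Let $\Psi$ be an increasing homeomorphism of $[0,\infty)$ such that, with $1<\beta_1\leq\beta_2<\infty$ and $C_\Psi\geq1$,
\begin{equation} \label{eq:Psi}
C_\Psi^{-1}(R/s)^{\beta_1}\leq\Psi(R)/\Psi(s)\leq C_\Psi(R/s)^{\beta_2},\qquad\forall\,0<s\leq R.
\end{equation}

\begin{definition}
Condition VD holds if $V(x,2R)\leq C_{\mathrm{VD}}V(x,R)$ for all $x\in X$ and $R>0$. Condition w-HKE($\Psi$) holds if $p$ exists and there are $c_1,c_2,c_3,\epsilon>0$ such that, for all $t>0$ and a.e.~$x,y\in X$,
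\begin{align*}
p(t,x,y)&\leq\frac{c_1}{V(x,\Psi^{-1}(t))}\exp\bigg(-c_2\Big(\frac{\Psi(d(x,y))}{t}\Big)^{\frac1{\beta_2-1}}\bigg),\\
p(t,x,y)&\geq\frac{c_3}{V(x,\Psi^{-1}(t))}\qquad\text{if }d(x,y)\leq\epsilon\Psi^{-1}(t).
\end{align*}
\end{definition}

Both conditions are assumed from now on. By VD, for each $b\in(0,1)$ there is $c(b)\in(0,1)$ such that
\begin{equation} \label{eq:VD}
V(z,bR)\geq c(b)\,V(x,R)\qquad\text{whenever }z\in B(x,R).
\end{equation}

\begin{theorem}[{\cite[Theorem 3.1]{BGK12}}] \label{thm:BGK}
There are $\eta\in(0,\frac12)$, $c_0\in(0,1)$ and $C_H>1$, depending only on the constants above, such that the following hold for every ball $B=B(x,R)$.
\begin{itemize}
\item[(i)] For some $t>0$, we have $p^D_B(t,y,z)\geq c_0/V(x,R)$ for a.e.~$y,z\in B(x,\eta R)$.
\item[(ii)] If $f\in\F$ is bounded, non-negative, and harmonic on $B$, then
\[ \esssup_{B(x,2\eta R)}f\leq C_H\essinf_{B(x,2\eta R)}f. \]
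\end{itemize}
\end{theorem}

The cited theorem states that, under VD, w-HKE($\Psi$) is equivalent both to a local lower estimate for $p^D_B$ and to a weak parabolic Harnack inequality. Part (i) is the former at time $t=\Psi(\epsilon'R)$ for a small constant $\epsilon'$. Part (ii) is the latter for functions that do not depend on time.

The next lemma gives the mean value property and allows us to work with bounded functions. The truncation is the one used in \cite[Section 7]{GT12}.

\begin{lemma} \label{lem:mean}
Let $U$ be bounded and open with $\overline U\neq X$, and let $f\in\F$. Then $H_Uf\in\F$. If $f$ is harmonic on $U$, then $f=H_Uf$ q.e. If moreover $f\geq0$, then the functions $f_n=H_U(f\wedge n)\in\F$ are bounded, non-negative, harmonic on $U$, and increase to $f$ q.e.
\end{lemma}

\begin{proof}
The standard inequality
\[ \iint(g(x)-g(y))^2p(t,x,y)\,\mu(dx)\mu(dy)\leq2t\,\e(g,g) \]
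extends from $\F$ to $\F_e$ by Fatou's lemma. Apply it to $g=f-H_Uf$, which vanishes q.e.~outside $U$. Fix a ball $B'$ disjoint from $U$. For a sufficiently large $t$, the kernel $p(t,\cdot,\cdot)$ has a positive lower bound a.e.~on $U\times B'$, so $\int g^2d\mu\leq C(U)\,\e(g,g)$. Hence $g\in\F^0(U)$ and $H_Uf\in\F$. If $f$ is harmonic on $U$, then $\e(g,g)=\e(f,g)-\e(H_Uf,g)=0$, so $g=0$. The last assertion follows from (D3) and monotone convergence.
\end{proof}

\begin{corollary}[Elliptic Harnack inequality] \label{cor:EHI}
A non-negative harmonic function $h$ on a ball $B(x,R)\neq X$ has a continuous version, and $h(y)\leq C_Hh(z)$ for all $y,z\in B(x,\eta R)$.
\end{corollary}

\begin{proof}
Take $0\leq f\in\F$ with $f=h$ a.e.~on $U=B(x,R/2)$. Apply Theorem \ref{thm:BGK}(ii) to $f_n$ on $U$ and let $n\to\infty$. This gives the inequality for essential bounds. Continuity follows from it by the usual decay of oscillation \cite[Lemma 5.2]{GT12}.
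\end{proof}

Non-negative harmonic functions will be taken continuous on the open set where they are harmonic. For an element of $\F$, this changes the quasi-continuous version only on a set of zero capacity.

\section{Inner uniform domains and a growth lemma} \label{sec:domain}

\subsection{Inner uniformity}

Let $\Omega\subsetneq X$ be open and connected; for $\Omega=X$ there are no boundary points. The \emph{inner distance} $d_\Omega(x,y)$ is the infimum of the lengths of curves from $x$ to $y$ in $\Omega$. Let $\widetilde\Omega$ be the completion of $(\Omega,d_\Omega)$ and $\diam_\Omega(\Omega)$ its diameter. Put
\[ B_\Omega(x,s)=\{y\in\Omega:d_\Omega(x,y)<s\},\qquad\delta(y)=d(y,X\setminus\Omega). \]
We have $d\leq d_\Omega$. Since $X$ is geodesic,
\begin{equation} \label{eq:balls}
B(x,s)=B_\Omega(x,s)\qquad\text{for }x\in\Omega,\ 0<s\leq\delta(x).
\end{equation}
In particular, $d$ and $d_\Omega$ induce the same topology on $\Omega$. A geodesic from $x\in\Omega$ to a nearest point of $X\setminus\Omega$ stays in $\Omega$ until its end, so $\delta(x)$ is also the inner distance from $x$ to $\widetilde\Omega\setminus\Omega$.

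\begin{definition}
A harmonic function $u$ on an open set $W\subset\Omega$ satisfies the \emph{weak Dirichlet boundary condition} along $\widetilde\Omega\setminus\Omega$ if, on each bounded open $A\subset W$ with $d_\Omega(A,\Omega\setminus W)>0$, it agrees a.e.~with an element of $\F^0(\Omega)$.
\end{definition}

\begin{definition}
Fix $0<c_u<1<C_u$. A curve in $\Omega$ from $x$ to $y$ is \emph{inner uniform} if its length is at most $C_ud_\Omega(x,y)$ and each of its points $z$ satisfies
\[ \delta(z)\geq c_u\min\{d_\Omega(x,z),d_\Omega(z,y)\}. \]
The domain is \emph{$(c_u,C_u)$-inner uniform} if every pair of its points is joined by such a curve. For $\xi\in\widetilde\Omega\setminus\Omega$ and $r>0$, condition IU($\xi,r$) holds if $B_\Omega(\xi,5r)\neq\Omega$ and every pair of points of $B_\Omega(\xi,5r)$ is joined by such a curve.
\end{definition}

We will use only IU($\xi,r$). Replacing $d$ by $d/r$ and $\Psi$ by $\Psi(r\,\cdot)$ changes none of the constants. We therefore \emph{assume \emph{IU($\xi,1$)} for the rest of this section}, and write
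\[ B_\rho=B_\Omega(\xi,\rho). \]
A constant is called \emph{structural} if it depends only on $c_u$, $C_u$ and the constants in VD, w-HKE($\Psi$) and \eqref{eq:Psi}.

The next two lemmas are known; see \cite[Lemma 3.20]{GS11} for the first and \cite{ALM03,Anc07,LS14} for the second. We include their short proofs.

\begin{lemma} \label{lem:cork}
For $x\in B_3$ and $0<s\leq1$ there is a point $z(x,s)\in B_4$ with $d_\Omega(x,z(x,s))=s$ and $\delta(z(x,s))\geq c_us$.
\end{lemma}

\begin{proof}
Since $\Omega$ is connected and $B_5\neq\Omega$, some $y\in\Omega$ has $d_\Omega(x,y)=2$. Then $y\in B_5$. On an inner uniform curve from $x$ to $y$, take a point at inner distance $s$ from $x$. Its inner distance from $y$ is at least $2-s\geq s$.
\end{proof}

\begin{lemma} \label{lem:comp}
There is a structural constant $K\geq1$ with the following property. Let $x\in\Omega$ and $0<s\leq1$ satisfy $B_\Omega(x,s)\subset B_3$. Then every connected set $D$ with $x\in D\subset\Omega\cap\overline{B(x,s/K)}$ is contained in $B_\Omega(x,s)$.
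\end{lemma}

\begin{proof}
Fix an integer $N>1/c(c_u/3)$, with $c(\cdot)$ as in \eqref{eq:VD}. Put $K=4N$ and $R=s/K$. If $D\not\subset B_\Omega(x,s)$, then $D$ contains points $y_j$ with $d_\Omega(x,y_j)=4jR$ for $0\leq j<N$. These points lie in $B_3$. By \eqref{eq:balls},
\[ B\big(z(y_j,R),c_uR\big)\subset B_\Omega(y_j,2R)\subset B(x,3R). \]
The $N$ sets in the middle are disjoint, so \eqref{eq:VD} gives $Nc(c_u/3)\leq1$. This is a contradiction.
\end{proof}

\subsection{Harnack chains}

Fix any point $o\in B_4$ with $\delta(o)\geq c_u$; one exists by Lemma \ref{lem:cork}. Recall that $A_0=4C_u+5$. The following is the usual Harnack chain estimate.

\begin{lemma} \label{lem:chain}
There are structural constants $C_1>1$ and $\alpha>0$ such that, for every harmonic $h\geq0$ on $B_{A_0}$ and every $0<s\leq1$,
\[ C_1^{-1}s^\alpha h(o)\leq h\leq C_1s^{-\alpha}h(o)\qquad\text{on }B_3\cap\{\delta\geq s\}. \]
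\end{lemma}

\begin{proof}
Call $y,y'\in B_4$ \emph{neighbors} if, for some $0<\sigma\leq1$,
\[ \delta(y),\delta(y')\geq c_u\sigma\qquad\text{and}\qquad d_\Omega(y,y')\leq8\sigma. \]
An inner uniform curve between such points has length at most $8C_u\sigma$, so it stays in $B_{4+4C_u}$. On this curve $\delta\geq R:=c_u^2\sigma/2$. Indeed, this holds within inner distance $c_u\sigma/2$ of an endpoint because $\delta$ is $1$-Lipschitz, and elsewhere by inner uniformity. By \eqref{eq:balls}, the balls of radius $R$ centered on the curve lie in $B_{A_0}$. Cut the curve into $n=\lfloor16C_u/(\eta c_u^2)\rfloor+1$ arcs of length less than $\eta R$. Corollary \ref{cor:EHI} gives $h(y)\leq Lh(y')$ with $L=C_H^n$.

Now let $x\in B_3$ with $\delta(x)\geq s$, and choose $k\geq0$ with $2^{-k}\leq s<2^{1-k}$. Consecutive points in the list
\[ x,\ z(x,2^{-k}),\ z(x,2^{1-k}),\ \dots,\ z(x,1),\ o \]
are neighbors. Hence each of $h(x)$ and $h(o)$ is at most $L^{k+2}$ times the other. Finally, $L^{k+2}\leq L^3s^{-\alpha}$ with $\alpha=\log_2L$.
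\end{proof}

\subsection{The growth lemma}

The diffusion started at $x$ has a definite chance of hitting the boundary of $\Omega$, or of getting well away from it, before it leaves $B_\Omega(x,s)$. This is the content of the next lemma.

\begin{lemma} \label{lem:growth}
There are structural constants $\kappa,\theta\in(0,1)$ with the following property. Let $w\in\F^0(\Omega)$ be harmonic and continuous on $B_3$. Let $0<s\leq1$, $0<\rho\leq3-s$ and $M,m\in[0,\infty)$. If
\[ w\leq M\ \text{ on }B_{\rho+s}\qquad\text{and}\qquad w\leq m\ \text{ on }B_{\rho+s}\cap\{\delta\geq\kappa s\}, \]
then $w\leq\theta M+m$ on $B_\rho$.
\end{lemma}

\begin{proof}
Put $b=c_u\eta/4$, $\kappa=b/K$ and $\theta=1-c_0\,c(b)$. Fix $x\in B_\rho$, and let $R=s/K$ and $B=B(x,R)$. Let $E$ be the closed ball of radius $bR=\kappa s$ around $z(x,\eta R/2)$. At its center $\delta\geq2\kappa s$. Hence $\delta\geq\kappa s$ on $E$, and $x\notin E$ by \eqref{eq:balls}. Also $E\subset B(x,\eta R)$.

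Let $U$ be the connected component of $(\Omega\cap B)\setminus E$ that contains $x$. Since $X$ is locally connected, $U$ is open and $\partial U$ does not meet $(\Omega\cap B)\setminus E$. The set $\overline U\cap\Omega$ is connected, so Lemma \ref{lem:comp} gives
\[ \overline U\cap\Omega\subset B_\Omega(x,s)\subset B_{\rho+s}. \]
Thus $w$ is harmonic on $U$. We have $w=0$ q.e.~on $\partial U\setminus\Omega$, and $w\leq m$ on $\partial U\cap E$. The rest of $\partial U$ lies outside $B$, and there $w\leq M$. By Lemma \ref{lem:mean}, (D1) and the continuity of paths,
\[ w(y)=H_Uw(y)\leq m+M\,\mathbb P_y[\tau_U<\infty,\ \X_{\tau_U}\notin B]\qquad\text{for q.e.~}y\in U. \]

Take $t$ from Theorem \ref{thm:BGK}(i). If $\X_t\in E$ and $t<\tau_B$, then $\tau_U\leq t<\tau_B$, so $\X_{\tau_U}\in B$. By (D2) and \eqref{eq:VD}, for a.e.~$y\in U\cap B(x,\eta R)$ the probability above is therefore at most
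\[ 1-\int_Ep^D_B(t,y,z)\,\mu(dz)\leq1-c_0\frac{\mu(E)}{V(x,R)}\leq\theta. \]
So $w\leq\theta M+m$ a.e.~near $x$. By continuity this also holds at $x$.
\end{proof}

\section{Boundary Harnack principle} \label{sec:BHP}

\subsection{Reduction to a comparison theorem}

Let $\alpha$ be the exponent of Lemma \ref{lem:chain}. The following theorem is proved in Section \ref{ssec:proof}.

\begin{theorem} \label{thm:compare}
Assume \emph{IU($\xi,1$)}. Let $u,v\in\F^0(\Omega)$ be non-negative, and harmonic on $B_3$. Suppose that for all $0<s\leq1$,
\begin{equation} \label{eq:power}
u\leq s^{-\alpha}\quad\text{and}\quad v\geq s^\alpha\qquad\text{on }B_3\cap\{\delta\geq s\}.
\end{equation}
Then $u\leq S$ on $B_2$ and $u\leq S^2v$ on $B_1$, where $S$ is a structural constant.
\end{theorem}

\begin{theorem} \label{thm:local}
Assume \emph{IU($\xi,r$)}. Let $u,v\geq0$ be harmonic on $B_\Omega(\xi,A_0r)$ with weak Dirichlet boundary condition along $\widetilde\Omega\setminus\Omega$. Then the conclusion of Theorem \ref{thm:main} holds with $A_1=(C_1S)^4$.
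\end{theorem}

\begin{proof}
Rescale so that $r=1$. By Lemma \ref{lem:chain}, a function that vanishes at $o$ vanishes on $B_3$, and one that is positive at $o$ is positive on $B_3$. So we may assume $u(o),v(o)>0$. On $B_3$ the functions $u$ and $v$ agree with elements of $\F^0(\Omega)$, which can be chosen non-negative by taking positive parts. By Lemma \ref{lem:chain}, the multiples $u/(C_1u(o))$ and $C_1v/v(o)$ satisfy \eqref{eq:power}. Theorem \ref{thm:compare} gives
\[ \frac{u(x)}{u(o)}\leq(C_1S)^2\,\frac{v(x)}{v(o)},\qquad\forall x\in B_1. \]
The same inequality holds at $x'$ with $u$ and $v$ exchanged. Multiplying the two gives the assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
If $10r<\diam_\Omega(\Omega)$, then $B_\Omega(\xi,5r)\neq\Omega$. Hence IU($\xi,r$) holds and Theorem \ref{thm:local} applies.
\end{proof}

\begin{remark}
The local theorem of \cite{Lie15} uses the larger value $A_0=24C_u+31$, and its hypotheses imply IU($\xi,r$). It is therefore contained in Theorem \ref{thm:local}. With $r=1$, the first assertion of Theorem \ref{thm:compare} also gives the Carleson estimate $u\leq C_1S\,u(o)$ on $B_2$.
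\end{remark}

\subsection{Proof of Theorem \ref{thm:compare}} \label{ssec:proof}

We may assume that $u$ is bounded. Indeed, $B_3$ misses the non-empty open set $\{y\in\Omega:d_\Omega(\xi,y)>3\}$, so Lemma \ref{lem:mean} applies with $U=B_3$. The bounded functions $u_n=H_{B_3}(u\wedge n)$ equal $u\wedge n$ q.e.~outside $B_3$, so they lie in $\F^0(\Omega)$. They satisfy the hypotheses because $0\leq u_n\leq u$. The conclusions for $u_n$ pass to $u$ almost everywhere, and then everywhere by continuity.

Take $\kappa$ and $\theta$ from Lemma \ref{lem:growth}, and put $q=\theta^{1/(2\alpha)}\in(0,1)$. For $j\geq0$ let
\[ s_j=q^j-q^{j+1},\qquad a_j=(\kappa s_j)^{-\alpha},\qquad\text{and let}\quad S=\sum_{j=0}^\infty\theta^ja_j=\frac{(\kappa(1-q))^{-\alpha}}{1-\sqrt\theta}. \]
By \eqref{eq:power},
\begin{equation} \label{eq:deep}
u\leq a_j\quad\text{and}\quad a_jv\geq1\qquad\text{on }B_3\cap\{\delta\geq\kappa s_j\}.
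\end{equation}

\medskip\noindent
\emph{Step 1: $u\leq S$ on $B_2$.} Let $M_j$ be the supremum of $u$ on $B_{3-q^j}$. Lemma \ref{lem:growth} with $\rho=3-q^j$, $s=s_j$ and $m=a_j$ gives
\[ M_j\leq\theta M_{j+1}+a_j. \]
Hence $M_0\leq\theta^kM_k+S$ for every $k$. Since $u$ is bounded, $M_0\leq S$.

\medskip\noindent
\emph{Step 2: $u\leq S^2v$ on $B_1$.} Put $\lambda_j=S\sum_{i<j}\theta^ia_i$, so that $\lambda_0=0$ and $\lambda_j\uparrow S^2$. We claim that
\begin{equation} \label{eq:induction}
u-\lambda_jv\leq S\theta^j\qquad\text{on }B_{1+q^j}.
\end{equation}
The case $j=0$ is Step 1. If \eqref{eq:induction} holds for $j$, then
\[ w:=u-\lambda_{j+1}v\leq S\theta^j(1-a_jv)\qquad\text{on }B_{1+q^j}. \]
On this ball, $w\leq S\theta^j$ because $v\geq0$, and $w\leq0$ where $\delta\geq\kappa s_j$ by \eqref{eq:deep}. Lemma \ref{lem:growth} with $\rho=1+q^{j+1}$, $s=s_j$ and $m=0$ gives $w\leq S\theta^{j+1}$ on $B_{1+q^{j+1}}$. This is \eqref{eq:induction} for $j+1$.

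Letting $j\to\infty$ in \eqref{eq:induction} yields $u\leq S^2v$ on $B_1$. \qed

\begin{thebibliography}{CFMS81}

\bibitem[Aik01]{Aik01} H.~Aikawa. Boundary Harnack principle and Martin boundary for a uniform domain. \emph{J. Math. Soc. Japan} 53 (2001), 119--145.

\bibitem[ALM03]{ALM03} H.~Aikawa, T.~Lundh and T.~Mizutani. Martin boundary of a fractal domain. \emph{Potential Anal.} 18 (2003), 311--357.

\bibitem[Anc78]{Anc78} A.~Ancona. Principe de Harnack \`a la fronti\`ere et th\'eor\`eme de Fatou pour un op\'erateur elliptique dans un domaine lipschitzien. \emph{Ann. Inst. Fourier} 28 (1978), 169--213.

\bibitem[Anc07]{Anc07} A.~Ancona. Sur la th\'eorie du potentiel dans les domaines de John. \emph{Publ. Mat.} 51 (2007), 345--396.

\bibitem[BB91]{BB91} R.~F. Bass and K.~Burdzy. A boundary Harnack principle in twisted H\"older domains. \emph{Ann. of Math.} 134 (1991), 253--276.

\bibitem[BGK12]{BGK12} M.~T. Barlow, A.~Grigor'yan and T.~Kumagai. On the equivalence of parabolic Harnack inequalities and heat kernel estimates. \emph{J. Math. Soc. Japan} 64 (2012), 1091--1146.

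\bibitem[BM19]{BM19} M.~T. Barlow and M.~Murugan. Boundary Harnack principle and elliptic Harnack inequality. \emph{J. Math. Soc. Japan} 71 (2019), 383--412.

\bibitem[CFMS81]{CFMS81} L.~Caffarelli, E.~Fabes, S.~Mortola and S.~Salsa. Boundary behavior of nonnegative solutions of elliptic operators in divergence form. \emph{Indiana Univ. Math. J.} 30 (1981), 621--640.

\bibitem[Che24]{Che24} A.~Chen. Boundary Harnack principle on uniform domains. arXiv:2402.03571.

\bibitem[Dah77]{Dah77} B.~Dahlberg. Estimates of harmonic measure. \emph{Arch. Rational Mech. Anal.} 65 (1977), 275--288.

\bibitem[DS20]{DS20} D.~De Silva and O.~Savin. A short proof of boundary Harnack principle. \emph{J. Differential Equations} 269 (2020), 2419--2429. arXiv:1909.00062.

\bibitem[FOT94]{FOT94} M.~Fukushima, Y.~Oshima and M.~Takeda. \emph{Dirichlet forms and symmetric Markov processes}. De Gruyter, Berlin, 1994.

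\bibitem[GG82]{GG82} M.~Giaquinta and E.~Giusti. On the regularity of the minima of variational integrals. \emph{Acta Math.} 148 (1982), 31--46.

\bibitem[GS11]{GS11} P.~Gyrya and L.~Saloff-Coste. Neumann and Dirichlet heat kernels in inner uniform domains. \emph{Ast\'erisque} 336 (2011).

\bibitem[GT12]{GT12} A.~Grigor'yan and A.~Telcs. Two-sided estimates of heat kernels on metric measure spaces. \emph{Ann. Probab.} 40 (2012), 1212--1284.

\bibitem[Har26a]{Har26a} T.~Hara. Boundary Harnack principle for abstract supersolutions on uniform domains. arXiv:2611.01586.

\bibitem[Har26b]{Har26b} T.~Hara. Boundary Harnack principle for $p$-harmonic functions on uniform domains. arXiv:2612.00618.

\bibitem[Kem72]{Kem72} J.~T. Kemper. A boundary Harnack principle for Lipschitz domains and the principle of positive singularities. \emph{Comm. Pure Appl. Math.} 25 (1972), 247--255.

\bibitem[KS14]{KS14} H.~Kim and M.~Safonov. The boundary Harnack principle for second order elliptic equations in John and uniform domains. \emph{Amer. Math. Soc. Transl. Ser. 2} 232 (2014).

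\bibitem[Lie15]{Lie15} J.~Lierl. Scale-invariant boundary Harnack principle on inner uniform domains in fractal-type spaces. \emph{Potential Anal.} 43 (2015), 717--747. arXiv:1201.2236.

\bibitem[LS14]{LS14} J.~Lierl and L.~Saloff-Coste. Scale-invariant boundary Harnack principle in inner uniform domains. \emph{Osaka J. Math.} 51 (2014). arXiv:1110.2763.

\bibitem[Saf10]{Saf10} M.~V. Safonov. Non-divergence elliptic equations of second order with unbounded drift. \emph{Amer. Math. Soc. Transl. Ser. 2} 229 (2010), 211--232.

\bibitem[Wu78]{Wu78} J.-M.~G. Wu. Comparisons of kernel functions, boundary Harnack principle and relative Fatou theorem on Lipschitz domains. \emph{Ann. Inst. Fourier} 28 (1978), 147--167.

\end{thebibliography}
\end{document}
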